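# Classification without an invariant metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott showed that dividing a category by approximate inner equivalence gives a classification functor, provided that the morphism spaces carry complete metrics invariant under inner automorphisms and composition is jointly continuous. We determine exactly what is needed in place of the invariance: inversion must be continuous on the inner automorphism group. It is enough to assume this for one of the two objects being compared, and composition need only be separately continuous. Every inner automorphism group with discontinuous inversion gives rise to a counterexample, and a natural counterexample occurs among locally compact groups.

**1.** This note is concerned with the hypotheses of the abstract intertwining theorem, Theorem 3 of [5].

That theorem deals with a category having a notion of inner automorphism, in which each set of morphisms is a complete metric space. It has two axioms. The first is that composition is jointly continuous. The second is that composition with an inner automorphism, on the codomain side, is an isometry. The conclusion is that the functor taking a morphism to the closure of its class modulo inner automorphisms is a *strong classification functor*: every isomorphism in the quotient category comes from an isomorphism in the given one. The proof is by the approximate intertwining method of [4], and Elliott remarks in the course of it that the hypotheses appear to be needed in full.

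The theorem has since been carried over to several settings. Szabó [11] proved a version for group actions on C\*-algebras up to cocycle conjugacy. He observed that the axioms of [5] do not obviously apply to non-unital algebras, and developed the intertwining argument afresh. Girón Pacheco and Neagu [6] treated actions of tensor categories, and Girón Pacheco and Szabó [7] have recently given a further equivariant version; both papers work within the metric framework of [5]. As far as we know, the abstract axioms themselves have not been weakened.

The conclusion involves only the topology, so one would like to omit the second axiom altogether. This is impossible. In Section 6.4 we exhibit a continuum of pairwise non-isomorphic locally compact groups which all become isomorphic in the quotient.

The second axiom has, however, a very weak consequence: since $d(u^{-1},1)=d(1,u)$, inversion is continuous on each inner automorphism group. Theorem 2 below shows that this consequence is sufficient, even if it is known for just one of the two objects and composition is only separately continuous. It also shows that no weaker condition on the inner automorphism group will do. The theorem covers Szabó's category of non-degenerate cocycle morphisms, and the category of Lie groups, in neither of which a metric satisfying the second axiom exists (Sections 6.2 and 6.3).

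The proof uses Baire category in place of an intertwining diagram. Its first part, Lemma 3, belongs to a classical circle of ideas, and borrows its methods from there: Baire's theorem on separately continuous functions, and the results on automatic continuity of multiplication and inversion of Montgomery [9], Lawson [8], Pfister [10], and Bouziad [2]. For commutative Polish rings, in particular, it is known that inversion is continuous exactly when the invertible elements form a $G_\delta$ set (see Proposition 14 of [3]). The passage from one object to two, and the converse, occupy Sections 4 and 5.

**2.** We write $gf$ for $f$ followed by $g$. Call a category $\mathcal C$ *admissible* if each object $a$ is provided with a subgroup $\mathrm{Inn}(a)$ of its automorphism group, and each set $\mathrm{Hom}(a,b)$ with a completely metrizable topology, in such a way that

(A) $f\,\mathrm{Inn}(a)\subseteq \mathrm{Inn}(b)\,f$ for every $f\colon a\to b$;

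(B) composition is continuous in each variable separately.

Condition (A) is the notion of inner automorphism of [5]. No separability is assumed. The letter $d$ will denote any complete metric giving the topology on the space in question.

For $f\colon a\to b$, denote by $[f]$ the closure of $\mathrm{Inn}(b)f$. By (B), composition with an isomorphism is a homeomorphism. Hence $[f]$ is invariant under $\mathrm{Inn}(b)$, and $f'\in[f]$ implies $[f']\subseteq[f]$. If $g\colon b\to c$, then by (A) the product of an element of $\mathrm{Inn}(c)g$ and an element of $\mathrm{Inn}(b)f$ lies in $\mathrm{Inn}(c)gf$. Passing to the closure in one variable at a time gives

$$[g]\,[f]\subseteq[gf], \tag{1}$$

where the left side is the set of all products. Thus $[gf]$ is the closure of $[g][f]$, and depends only on $[g]$ and $[f]$. The sets $[f]$ are therefore the morphisms of a category $\overline{\mathcal C^{\mathrm{out}}}$, the quotient category of [5], and $f\mapsto[f]$ is a functor. Objects which are isomorphic in $\overline{\mathcal C^{\mathrm{out}}}$ will be called *approximately isomorphic*.

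Say that $f'$ *lifts* $[f]$ if $[f']=[f]$. An element $f'$ of $[f]$ is a lift if and only if, for every $k$, there is $v\in\mathrm{Inn}(b)$ with $d(vf',f)<1/k$. So the lifts form a $G_\delta$ subset of $[f]$. This subset contains $\mathrm{Inn}(b)f$, and is therefore dense.

**Theorem.** *Let $a$ be an object of an admissible category $\mathcal C$. The following conditions are equivalent.*

*(i) The map $u\mapsto u^{-1}$ is continuous on $\mathrm{Inn}(a)$.*

*(ii) For every object $b$, and every $f\colon a\to b$ such that $[f]$ is invertible, the isomorphisms lifting $[f]$ form a dense $G_\delta$ subset of $[f]$.*

*(iii) For some $b$, and some $f\colon a\to b$ such that $[f]$ is invertible, the isomorphisms lifting $[f]$ form a non-meagre subset of $[f]$.*

*(iv) Whenever $a'$ is an object of an admissible category, and there is a group isomorphism $\mathrm{Inn}(a')\to\mathrm{Inn}(a)$ which is a homeomorphism, every object approximately isomorphic to $a'$ is isomorphic to $a'$.*

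*In particular, $\mathcal C\to\overline{\mathcal C^{\mathrm{out}}}$ is a strong classification functor as soon as every approximate isomorphism class contains one object satisfying (i).*

*If (i) fails, there is an admissible category with any prescribed set of objects, each having inner automorphism group $\mathrm{Inn}(a)$, in which distinct objects are never isomorphic, although the quotient category has exactly one morphism from any object to any other. Its morphism spaces are separable if those of $\mathcal C$ are, and its composition is jointly continuous if that of $\mathcal C$ is.*

Some change of category in (iv) is unavoidable, since $\mathcal C$ itself might have only one object. The counterexample will be built from approximately inner endomorphisms of $a$; we do not claim that it can be chosen to contain $\mathcal C$.

The proof is given in the next three sections. Outside Section 5, condition (A) enters only through (1), and for this it is enough that $f\,\mathrm{Inn}(a)\subseteq[f]$. So (i), (ii), and (iii) remain equivalent under this approximate form of (A).

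**3.** Let us begin with a single object. In this section, and in Lemma 4, $H$ is a monoid with a completely metrizable topology and separately continuous multiplication, and $G$ is a dense subgroup of $H$ containing the identity. The case to be kept in mind is $G=\mathrm{Inn}(a)$ and $H=[1_a]$, which is a monoid by (1).

One construction will be used both here and in Section 5. Given a sequence $\mathbf u=(u_n)$ in $G$ converging to $1$, let $D(\mathbf u)$ be the set of $x\in H$ with the following property: for all open sets $V\ni x$ and $W\ni1$, and every $m$, there are $t\in G\cap V$ and $n\ge m$ such that

$$u_n^{-1}t^{-1}x\in W .$$

This set is the intersection, over $k$, of the open sets

$$\{x:\ d(t,x)<1/k\ \text{ and }\ d(u_n^{-1}t^{-1}x,1)<1/k\ \text{ for some } t\in G,\ n\ge k\}.$$

For $t\in G$, each of these open sets contains $tu_n$ for all large $n$, and $tu_n\to t$. So each is dense, and $D(\mathbf u)$ is a dense $G_\delta$ subset of $H$.

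**Lemma.** *The following conditions are equivalent.*

*(a) Inversion is continuous on $G$.*

*(b) For every neighbourhood $W$ of $1$ in $G$ there is a neighbourhood $W_0$ of $1$ in $G$ with $W_0^{-1}\subseteq WW$.*

*(c) The invertible elements of $H$ form a comeagre set.*

*(d) The invertible elements of $H$ form a non-meagre set.*

*If they hold, multiplication in $H$ is jointly continuous at $(1,1)$.*

*Proof.* First note that multiplication is jointly continuous at $(h,1)$ for a comeagre set of $h\in H$. Indeed, for fixed $k$ the closed sets

$$F_{k,n}=\{h:\ d(hx,h)\le 1/k\ \text{ whenever } d(x,1)<1/n\},\qquad n=1,2,\dots,$$

cover $H$. By Baire's theorem the union of their interiors is dense. Suppose that $h$ lies in this union for every $k$. If $h_j\to h$ and $x_j\to1$, then $d(h_jx_j,h_j)\to0$, and so $h_jx_j\to h$.

The implications (a) ⇒ (b) and (c) ⇒ (d) are clear.

Assume (b), and let us prove (c). We show first that

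$(*)$ *if $A$ is a non-empty open subset of $G$, then $A^{-1}$ has non-empty interior in $G$.*

Write $A=V\cap G$ with $V$ open in $H$. By the first paragraph there are a non-empty open set $V_1$ and a neighbourhood $W_1$ of $1$ in $H$ with $V_1W_1\subseteq V$. Choose $t\in V_1\cap G$, and a neighbourhood $W\subseteq W_1$ of $1$ in $G$ with $tW\subseteq V_1$. Then $tWW\subseteq A$. With $W_0$ as in (b) we have $tW_0^{-1}\subseteq A$, that is, $W_0t^{-1}\subseteq A^{-1}$. This proves $(*)$.

Now let $O_k$ be the set of $x\in H$ for which there exist an open set $O\ni x$ and $u\in G$, with $d(u,x)<1/k$, such that

$$d(v^{-1},u^{-1})<1/k,\qquad d(uv^{-1},1)<1/k,\qquad d(v^{-1}u,1)<1/k \tag{2}$$

for all $v\in O\cap G$. The set $O_k$ is open. To see that it is dense, let $V$ be a non-empty open set of diameter less than $1/k$. By $(*)$ there is $u\in V\cap G$ such that $u^{-1}$ is an interior point, in $G$, of $(V\cap G)^{-1}$. Choose an open neighbourhood $B\subseteq(V\cap G)^{-1}$ of $u^{-1}$ in $G$ so small that (2) holds whenever $v^{-1}\in B$. By $(*)$ again, there is a non-empty open set $O\subseteq V$ with $O\cap G\subseteq B^{-1}$. Then $O\subseteq O_k$.

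Let $x\in\bigcap_kO_k$, and for each $k$ denote by $u^{(k)}$ an element $u$ as above, so that $u^{(k)}\to x$. Choose $v_n\in G$ converging to $x$. By the first inequality in (2), the sequence $(v_n^{-1})$ is Cauchy; let $y$ be its limit. By the other two, $u^{(k)}y$ and $yu^{(k)}$ are within $1/k$ of $1$. Letting $k\to\infty$ gives $xy=yx=1$. This proves (c).

Finally, assume (d). By the first paragraph there is an invertible $h$ such that multiplication is jointly continuous at $(h,1)$. If $x_j\to1$ and $y_j\to1$, then $(hx_j)y_j\to h$, and so $x_jy_j\to1$. This is the last assertion of the lemma.

To deduce (a), let $u_n\to1$ in $G$, and choose an invertible $x\in D(\mathbf u)$. There are $t_k\in G$ and $n_k\to\infty$ with $t_k\to x$ and $u_{n_k}^{-1}t_k^{-1}x\to1$. By joint continuity at $(1,1)$,

$$u_{n_k}^{-1}=(u_{n_k}^{-1}t_k^{-1}x)\,(x^{-1}t_k)\to1 .$$

The same applies to every subsequence of $(u_n)$, so $u_n^{-1}\to1$. Thus inversion is continuous at $1$, and by translation it is continuous on $G$. ∎

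**4.** Lemma 3 produces many invertible elements. In order to lift an isomorphism, we must be able to recognize a given element as one of them.

**Lemma.** *Suppose that inversion is continuous on $G$. If $z\in H$, and $1$ lies in the closure of $Hz$ and also in the closure of $zH$, then $z$ is invertible.*

*Proof.* We claim that $\overline{zV}$ has non-empty interior for every non-empty open set $V\subseteq H$. Translating $V$ on the right by an element of $G$, we may assume that $1\in V$. By Lemma 3 there is an open set $W\ni1$ with

$$(W\cap G)^{-1}\,W\,W\subseteq V .$$

Since $G$ is dense, there are $y\in G$ with $yz\in W$, and $y_m\in G$ with $zy_m\to1$. Put $e_m=y_my^{-1}$. Then

$$(yz)e_m=y(zy_m)y^{-1}\to1 .$$

For large $m$, therefore, the open set $\{w\in W: we_m\in W\}$ contains $yz$, and so it contains some $w\in G$. It follows that $e_m=w^{-1}(we_m)\in(W\cap G)^{-1}W$, whence $e_mW\subseteq V$. For $x\in W$,

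$$ze_mx=(zy_m)y^{-1}x\to y^{-1}x .$$

So $\overline{zV}$ contains the open set $y^{-1}W$, and the claim is proved.

By the claim, the inverse image of a dense open set under the map $x\mapsto zx$ is dense and open. The invertible elements are comeagre by Lemma 3, so $zx$ is invertible for some $x$. Hence $zz'=1$ for some $z'\in H$. Choose $s_n\in H$ with $s_nz\to1$. Passing to the limit in $(s_nz)(z'z)=s_nz$ gives $z'z=1$. ∎

*Proof of Theorem 2: (i) ⇒ (ii).* Let $g\colon b\to a$ be such that $[gf]=[1_a]$ and $[fg]=[1_b]$. Put $P=[f]$, $Q=[g]$, and $H=[1_a]$. By (1),

$$QP\subseteq H,\qquad PQ\subseteq[1_b],\qquad [1_b]\,P\,H\subseteq P,\qquad H\,Q\,[1_b]\subseteq Q .$$

Let $P_0$ be the set of lifts $p$ of $[f]$ such that $1_b\in\overline{pQ}$. Let $Q_0$ be the set of lifts $q$ of $[g]$ such that $1_a\in\overline{qP}$.

Let us show that $P_0$ is a dense $G_\delta$ subset of $P$. The lifts form such a subset, so it is enough to show that each of the open sets

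$$\{p\in P:\ d(pq,1_b)<1/k\ \text{ for some } q\in Q\}$$

is dense in $P$. Let $V$ be an open subset of $P$, and let $p_0\in V$. Since $1_b\in[fg]$, there is $v\in\mathrm{Inn}(b)$ such that $vfg$ is so close to $1_b$ that

$$d(vfg,1_b)<1/k\qquad\text{and}\qquad (vfg)p_0\in V .$$

Now $(vfg)p_0=(vf)(gp_0)$, and $gp_0$ is a limit of inner automorphisms of $a$. Hence there is $u\in\mathrm{Inn}(a)$ such that $p=vfu$ lies in $V$. With $q=u^{-1}g\in Q$ we have $pq=vfg$, which is within $1/k$ of $1_b$, as required.

So far (i) has not been used. By symmetry, then, $Q_0$ is a dense $G_\delta$ subset of $Q$, and in particular is not empty.

Fix $q\in Q_0$, let $p\in P_0$, and put $z=qp\in H$. Since $[z]=[gf]=[1_a]$, the closure of $Hz$ contains $1_a$. On the other hand,

$$zH\supseteq zQP=q\,(pQ)\,P .$$

As $1_b\in\overline{pQ}$, the closure of $zH$ contains $qP$. As $1_a\in\overline{qP}$, it also contains $1_a$. By (i) and Lemma 4, $z$ is invertible in $H$.

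Thus $q'=z^{-1}q$ satisfies $q'p=1_a$. Choose $q_n\in Q$ with $pq_n\to1_b$. Passing to the limit in $(pq')(pq_n)=pq_n$ gives $pq'=1_b$. So every element of $P_0$ is an isomorphism.

Conversely, if an isomorphism $p$ lifts $[f]$, then $p^{-1}$ lifts the inverse $[g]$ of $[f]$. Hence $p^{-1}\in Q$, and $p\in P_0$. The isomorphisms lifting $[f]$ are therefore exactly the elements of $P_0$.

*(ii) ⇒ (iii).* Take $f=1_a$.

*(iii) ⇒ (i).* Fix an isomorphism $p$ lifting $[f]$. By (1), the map $x\mapsto p^{-1}x$ is a homeomorphism of $[f]$ onto $H=[1_a]$. It takes the isomorphisms lifting $[f]$ to automorphisms lifting $[1_a]$. The inverse of such an automorphism also lifts $[1_a]$, and so belongs to $H$. The invertible elements of $H$ thus form a non-meagre set, and Lemma 3 gives (i).

*(i) ⇒ (iv).* The object $a'$ satisfies (i), and therefore (ii).

As for the assertion about the functor, let $[h]$ be an isomorphism from $b$ to $c$ in the quotient. By hypothesis there is an isomorphism $[f]$ from $a$ to $b$ in the quotient, with $a$ satisfying (i). By (ii), $[f]$ and $[hf]$ lift to isomorphisms $p$ and $r$. Then $rp^{-1}$ lifts $[h]$. ∎

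**5.** It remains to construct the counterexample when (i) fails. The idea is to let the morphisms between distinct objects be the elements of a proper ideal. The difficulty is that this ideal must be completely metrizable, and it is overcome by the following lemma.

**Lemma.** *Let $a$ be an object of an admissible category, and put $G=\mathrm{Inn}(a)$ and $H=[1_a]$. Suppose that inversion is not continuous on $G$. Then there are dense $G_\delta$ subsets $I\subseteq K$ of $H$ such that $K$ is a submonoid containing $G$, $I$ is a two-sided ideal of $K$, $1\notin I$, and $Gx$ is dense in $H$ for every $x\in K$.*

*Proof.* Condition (b) of Lemma 3 fails. So there are a neighbourhood $W_*$ of $1$ in $G$, and a sequence $\mathbf u=(u_n)$ in $G$ converging to $1$, such that $u_n^{-1}\notin W_*W_*$ for every $n$. Put

$$D=D(\mathbf u),\qquad K=D(1,1,\dots),\qquad I=K\cap D .$$

These are dense $G_\delta$ subsets of $H$. An element $s$ belongs to $K$ exactly when there are $r_j\in G$ with $r_j\to s$ and $r_j^{-1}s\to1$. In particular $G\subseteq K$. Moreover, for $s\in K$ the closure of $Gs$ contains $1$, hence contains $G$, and hence is all of $H$.

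We have $1\notin D$. Otherwise there would be $t\in W_*$ and $n$ with $u_n^{-1}t^{-1}\in W_*$, and then $u_n^{-1}\in W_*W_*$.

Next, $KD\subseteq D$. Let $s\in K$, with $r_j$ as above, and let $x\in D$. Let open sets $V\ni sx$ and $W\ni1$, and an integer $m$, be given. Since $x\in D$, there are $t\in G$ and $n\ge m$ with $st\in V$ and $u_n^{-1}t^{-1}x\in W$. As $j\to\infty$ we have $r_jt\to st$, and

$$u_n^{-1}(r_jt)^{-1}sx=u_n^{-1}t^{-1}(r_j^{-1}s)x\to u_n^{-1}t^{-1}x .$$

So for large $j$ the element $r_jt$ has the property required for $sx\in D$. The same argument with the constant sequence in place of $\mathbf u$ shows that $KK\subseteq K$.

Finally, $DK\subseteq D$. Let $x\in D$ and $s\in K$, and let open sets $V\ni xs$ and $W\ni1$, and an integer $m$, be given. Choose $r\in G$ with $xr\in V$ and $r^{-1}s\in W$. By (A) and the preceding paragraph,

$$xr\in Gx\subseteq D .$$

The set $W'=\{y: yr^{-1}s\in W\}$ is an open neighbourhood of $1$. So there are $t\in G\cap V$ and $n\ge m$ with $u_n^{-1}t^{-1}xr\in W'$. This says that $u_n^{-1}t^{-1}xs\in W$. Hence $xs\in D$.

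It follows that $I$ is a two-sided ideal of $K$. ∎

*End of the proof of Theorem 2.* Suppose that (i) fails. On any set of objects, define a category by

$$\mathrm{Hom}(i,i)=K,\qquad \mathrm{Hom}(i,j)=I\quad(i\ne j),\qquad \mathrm{Inn}(i)=G,$$

with composition given by the multiplication of $H$. The morphism spaces are $G_\delta$ subsets of $H$, and so are completely metrizable. Conditions (A) and (B) are inherited from $\mathcal C$, as are separability and joint continuity when they hold.

For every morphism $x\colon i\to j$, the set $Gx$ is dense in $H$, so $[x]$ is the whole of $\mathrm{Hom}(i,j)$. The quotient category therefore has exactly one morphism from $i$ to $j$, and all objects are approximately isomorphic. But if $i\neq j$, every composition $i\to j\to i$ lies in $I$, and so is not the identity. Thus distinct objects are not isomorphic. In particular, (iv) fails. ∎

## 6. Examples

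**6.1. Invariant metrics.** If the topology of $\mathrm{Inn}(a)$ is given by a metric invariant under left translations, or under right translations, then $d(u^{-1},1)=d(1,u)$, and (i) holds. So Theorem 2 contains Theorem 3 of [5]. The invariant metric need not be complete, and need not be defined outside $\mathrm{Inn}(a)$.

The first axiom of [5] has also been properly weakened. For instance, the unit ball of $L^\infty[0,1]$, with the weak\* topology and with the unimodular functions as inner automorphisms, is an admissible category with one object. It satisfies (i), but multiplication is not jointly continuous.

**6.2. Cocycle morphisms.** Let $\Lambda$ be a second countable locally compact group. Following [11], take as objects the actions $(A,\alpha)$ of $\Lambda$ on separable C\*-algebras. A morphism $(A,\alpha)\to(B,\beta)$ is a pair $(\varphi,c)$, where $\varphi\colon A\to B$ is a non-degenerate \*-homomorphism, $c$ is a strictly continuous $\beta$-cocycle of unitary multipliers of $B$, and

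$$\mathrm{Ad}(c_\lambda)\,\beta_\lambda\,\varphi=\varphi\,\alpha_\lambda\qquad(\lambda\in\Lambda).$$

Composition is given by $(\psi,e)(\varphi,c)=(\psi\varphi,\psi(c)e)$. The inner automorphisms are the pairs $\iota_w=(\mathrm{Ad}\,w,c^w)$, where $w$ is a unitary multiplier and $c^w_\lambda=w\alpha_\lambda(w)^*$. Use the point-norm topology for $\varphi$, and strict convergence uniformly on compact sets for $c$.

This category is admissible. The morphism spaces are Polish, since non-degeneracy is a $G_\delta$ condition and the other conditions are closed. Condition (A) is the identity $(\varphi,c)\iota_w=\iota_{\varphi(w)}(\varphi,c)$. Condition (B) follows from the strict continuity of a non-degenerate map on bounded sets, and the identity $\psi(c_\lambda)\psi(x)=\psi(c_\lambda x)$.

Suppose that $\iota_{w_n}\to(\theta,c)$. Then

$$\iota_{w_n}^{-1}(\theta,c)=\big(\mathrm{Ad}(w_n^*)\,\theta,\ w_n^*\,c\,(c^{w_n})^*\,w_n\big).$$

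For $x\in A$ we have $\|w_n^*\theta(x)w_n-x\|=\|\theta(x)-w_nxw_n^*\|\to0$. Since $w_nxw_n^*$ converges in norm, we also have

$$\big\|\big(w_n^*c_\lambda(c^{w_n}_\lambda)^*w_n-1\big)x\big\|=\big\|\big(c_\lambda(c^{w_n}_\lambda)^*-1\big)w_nxw_n^*\big\|\to0,$$

uniformly on compact subsets of $\Lambda$, and similarly with $x$ on the left. So $\iota_{w_n}^{-1}(\theta,c)$ converges to the identity.

It follows that every approximately inner endomorphism lifts the identity of the quotient. Taking $(\theta,c)$ to be the identity, we also obtain (i). Theorem 2 now gives Theorem C of [11]: if both compositions of two non-degenerate cocycle morphisms are approximately inner, then the morphisms are approximately unitarily equivalent to mutually inverse cocycle conjugacies.

No metric for this topology satisfies the axioms of [5], even when $\Lambda$ is trivial. Let $A$ be the compact operators on $\ell^2$, and let unitaries $w_n$ converge strongly to the unilateral shift. Then $w_n^*w_m\to1$ strongly as $n,m\to\infty$, so $(\mathrm{Ad}\,w_n)$ is Cauchy for any invariant metric. Its point-norm limit is degenerate.

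**6.3. Locally compact groups.** The category of countable groups, considered in Section 4.1 of [5], is contained in that of second countable locally compact groups, with continuous homomorphisms and the usual inner automorphisms. In the compact-open topology the morphism spaces are Polish and composition is jointly continuous. So this category is admissible.

The second axiom of [5] cannot be satisfied here. It would make the relation $f'\in[f]$ symmetric. But in the real $ax+b$ group, the projection $\pi$ onto the dilation subgroup is a limit of inner automorphisms, while every element of $[\pi]$ kills the translations.

Nevertheless, *if a second countable locally compact group $L$ is unimodular or locally connected, then every second countable locally compact group approximately isomorphic to $L$ is isomorphic to $L$.* In particular this holds for second countable Lie groups, connected or not.

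We must check (i). In the locally connected case it follows from the theorem of Arens [1] that the homeomorphisms of a locally compact, locally connected Hausdorff space form a topological group in the compact-open topology.

In the unimodular case, let inner automorphisms $\alpha_n$ converge to the identity. They preserve the Haar measure $\mu$. Given a compact neighbourhood $V$ of $1$, choose an open set $O\supseteq V$ with $\mu(O)<2\mu(V)$, and a neighbourhood $N$ of $1$ with $NNV\subseteq O$. For large $n$ we have $\alpha_n(V)\subseteq NV$. Then, for $y\in N$, the sets $\alpha_n(V)$ and $y\alpha_n(V)$ both lie in $O$ and have measure $\mu(V)$, so they meet. Hence $\alpha_n^{-1}(N)\subseteq VV^{-1}$. For all $x$ in a given compact set, and all large $n$, it follows that

$$x\,\alpha_n^{-1}(x)^{-1}=\alpha_n^{-1}\big(\alpha_n(x)x^{-1}\big)\in VV^{-1}.$$

Since $V$ was arbitrary, $\alpha_n^{-1}$ converges to the identity.

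**6.4. A counterexample from the adèles.** On the whole category of Section 6.3, which satisfies all the hypotheses of [5] except the second axiom, the quotient functor is not a classification functor.

Let $\mathbb A$ be the ring of finite adèles, that is, the restricted product of the fields $\mathbb Q_p$ with respect to the subrings $\mathbb Z_p$. Let $\Gamma$ be the multiplicative group of positive rationals, with the discrete topology. Recall that $\mathbb Q$ is dense in $\mathbb A$. Since $n!\to0$ in $\mathbb A$, the image of $\Gamma$ is also dense.

For a set $S$ of primes, let $z=z_S\in\mathbb A$ have coordinate $p$ at each $p\in S$, and coordinate $1$ elsewhere. Then $z$ is not a zero divisor, and

$$z_S\mathbb A=\{x\in\mathbb A:\ x_p\in p\mathbb Z_p\ \text{ for all but finitely many } p\in S\}$$

is a dense ideal. Let $N_S$ be the space $\mathbb A^3$ with the group law

$$(x,y,t)(x',y',t')=(x+x',\ y+y',\ t+t'+zxy').$$

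For $\lambda\in\mathbb A$, the map $\delta_\lambda(x,y,t)=(\lambda x,\lambda y,\lambda^2t)$ is an endomorphism of $N_S$. Put

$$L_S=N_S\rtimes_\delta\Gamma .$$

This is a solvable, totally disconnected, second countable locally compact group.

*The groups $L_S$ are all approximately isomorphic, but $L_S$ and $L_T$ are isomorphic only if the symmetric difference of $S$ and $T$ is finite.*

To prove the first assertion, extend $\delta_\lambda$ to $L_S$ by letting it act trivially on $\Gamma$. It depends continuously and multiplicatively on $\lambda$, and it is inner when $\lambda\in\Gamma$. Both $\Gamma$ and $\Gamma z$ are dense in $\mathbb A$, so $[\delta_z]$ is the identity of the quotient category, both for $L_S$ and for $L_\emptyset$. Define $f\colon L_\emptyset\to L_S$ and $g\colon L_S\to L_\emptyset$ to be the identity on $\Gamma$, with

$$f(x,y,t)=(x,y,zt),\qquad g(x,y,t)=(zx,zy,zt).$$

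These formulas respect the group laws and commute with the dilations, so they define continuous homomorphisms. Both $gf$ and $fg$ are equal to $\delta_z$. Hence $L_S$ is approximately isomorphic to $L_\emptyset$.

For the second assertion, note that the commutator subgroup of $L_S$ is $N_S$. Indeed, the commutators $\delta_2(n)n^{-1}$ include every $(0,0,3t)$, and they exhaust $N_S$ modulo such elements. The centre of $N_S$ is $\{(0,0,t)\}\cong\mathbb A$, and the algebraic commutator subgroup of $N_S$ is $z_S\mathbb A$ inside this centre.

An isomorphism $L_S\to L_T$ therefore induces a continuous additive automorphism of $\mathbb A$ taking $z_S\mathbb A$ onto $z_T\mathbb A$. This automorphism is $\mathbb Q$-linear, so by density it is multiplication by an invertible adèle, and it preserves every ideal. Hence $z_S\mathbb A=z_T\mathbb A$, which means that the symmetric difference of $S$ and $T$ is finite.

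Thus a single isomorphism class in the quotient contains a continuum of isomorphism classes of groups. The failure of (i) can be seen directly: $n!+1$ converges to $1$ in $\mathbb A$, while its reciprocal never lies in the open subring $\prod_p\mathbb Z_p$.

**6.5. Completeness.** Although the proofs rest on Baire's theorem, complete metrizability cannot be replaced by the assumption that the morphism spaces are metrizable Baire spaces. This is so even when composition is jointly continuous and the metrics are invariant.

Choose a non-zero $\mathbb Q$-linear map $\phi\colon\mathbb R\to\mathbb R$ with $\phi(1)=0$. Under addition, put

$$G=\mathbb Q,\qquad I=\{x:\phi(x)>0\},\qquad K=G\cup I .$$

Countably many translates of $I$ cover $\mathbb R$, so $I$ is not meagre. Being invariant under rational translations, it is not meagre in any interval. Hence $I$ and $K$ are Baire spaces in the usual metric.

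Now $I$ is a proper ideal of the monoid $K$, and every coset of $G$ is dense. The category formed from $G$, $I$, and $K$ as at the end of Section 5 therefore has all its objects approximately isomorphic, and no two of them isomorphic.
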